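\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}
\newcommand{\iEnd}{\underline{\operatorname{End}}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\Ared}{A_{\rm red}}

\theoremstyle{plain}
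\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Centers of Weyl algebras in symmetric tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a symplectic object of a symmetric tensor category $\cC$ in characteristic $p>2$. We prove that the Weyl algebra $A(V)$ is Azumaya over its center if and only if $V$ has moderate growth. Suppose that $\cC$ fibers over a higher Verlinde category $\Ver_{p^n}$, as every finite $\cC$ does. We show that $A(V)$ is an Azumaya algebra in $\cC$ if and only if $SV$ has finite length and the coproduct $S^dV\to S^{d-1}V\otimes V$ is injective for $d=p,\dots,p^{n-1}$, and that none of these conditions can be omitted. For $n=1$ this is Etingof's theorem for Frobenius exact categories. We compute the center for all semisimple and all projective $V\in\Ver_{p^n}$. We also prove that the $2$-torsion of the Brauer group of $\Ver_{p^n}$ is $\mathbb Z/2$, so that every reduced Weyl algebra in $\Ver_{p^n}$ is a matrix algebra or a queer algebra.
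\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A symplectic object $V$ of a symmetric tensor category $\cC$ has a Weyl algebra $A(V)$, which deforms the symmetric algebra $SV$. The main theorem of Etingof's paper \cite{Et} says that $A(V)$ is Azumaya if $SV$ has finite length and $\cC$ is Frobenius exact. He also shows that this fails in $\Ver_{p^n}$ for $n\ge2$, that $A(V)$ is simple exactly when all the coproduct components $\delta_d:S^dV\to S^{d-1}V\otimes V$, $d>0$, are injective, and that in moderate growth $A(V)$ has an Azumaya quotient $\Ared(V)$. We extend the main theorem beyond Frobenius exact categories in two ways, both sharp.

The first extension removes both hypotheses. In any $\cC$, the center of $A(V)$ is $\bigoplus_d\ker\delta_d$, and it controls all two-sided ideals. In characteristic $p>2$, \emph{the algebra $A(V)$ is Azumaya over its center if and only if $V$ generates a category of moderate growth} (Theorem~\ref{thm:center}). The algebra $\Ared(V)$ is its fiber at the origin.

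The second extension says when the center is trivial. Suppose $\cC$ has a tensor functor to $\Ver_{p^n}$. Every finite $\cC$ has one for some $n$, by \cite{CF2} and \cite{OA}. Then \emph{$A(V)$ is Azumaya in $\cC$ if and only if $SV$ has finite length and the $n-1$ maps $\delta_p,\delta_{p^2},\dots,\delta_{p^{n-1}}$ are injective} (Theorem~\ref{thm:criterion}). The case $n=1$ is Etingof's theorem. For every $n$, none of the $n$ conditions follows from the others (Proposition~\ref{prop:sharp}). For projective objects of a finite category the injectivity conditions hold automatically, so for them Etingof's theorem is true without Frobenius exactness (Corollary~\ref{cor:projective}).

In $\Ver_{p^n}$ we obtain explicit answers. The center of $A(V)$ is always generated in degrees $p,p^2,\dots,p^n$. For semisimple $V$ it is the symmetric algebra of a Frobenius twist of $V$, and for projective $V$ it is a polynomial algebra with generators in degree $p^n$. Finally, $\Ared(V)$ is always a matrix or a queer algebra, and a parity decides which (Theorem~\ref{thm:split}). In \cite{Et} such identifications are made in $\Ver_p$ and, for $n\ge2$, for the generating object and for hyperbolic objects.

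For vector spaces, Theorem~\ref{thm:center} is due to Revoy \cite{Re}; our proof adapts the freeness argument of Milnor and Moore \cite{MM}. The functors of Section~\ref{sec:prim} are variants of the Brauer construction, close in spirit to the higher Frobenius functors of \cite{CF1}. We rely on three recent results about $\Ver_{p^n}$: the top degrees of symmetric algebras of simple objects, found by Coulembier, Flake, Newton and Ostrik \cite{CFNO}, Coulembier's determinant \cite{Co}, and Newton's exactness theorem \cite{Ne}. Theorem~\ref{thm:criterion} would apply to every $V$ of moderate growth if \cite[Conjecture~1.4]{BEO} holds; we do not prove that conjecture. Like \cite{Et}, we leave aside characteristic $2$.

Section~\ref{sec:center} treats the Weyl algebra over its center. Section~\ref{sec:prim} proves a projection formula for primitive elements of symmetric algebras. Section~\ref{sec:ver} applies it to $\Ver_{p^n}$ and proves the criterion. Section~\ref{sec:brauer} determines the Brauer class of $\Ared(V)$.

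\section{The Weyl algebra over its center}\label{sec:center}

\subsection{Notation}
The ground field $\kk$ is algebraically closed of characteristic $\ne2$, and $\cC$ is a symmetric tensor category over $\kk$ \cite{EGNO}. Tensor functors are exact and symmetric. Algebras and modules may be ind-objects. Formulas with elements stand for identities between morphisms, with the symmetry inserted where needed.

By a \emph{Hopf algebra} we mean a commutative and cocommutative graded Hopf algebra $K=\bigoplus_{d\ge0}K_d$ with $K_0=\one$ and $K_d\in\cC$. We write $K_+$ for its augmentation ideal and $\Delta_{i,j}$ for the components of its coproduct. For $K=SX$ put $\delta_d=\Delta_{d-1,1}$, $\delta_0=0$, and
\[
Z(X):=\bigoplus_{d\ge0}Z_d(X),\qquad Z_d(X):=\ker\delta_d\subset S^dX .
\]
Let $\Gamma^dX=(X^{\otimes d})^{\fS_d}$, and let $J_d(X)$ be the kernel of the norm map $S^dX\to\Gamma^dX$. Then $J(X)=\bigoplus J_d(X)$ is a Hopf ideal, and $H(X)=SX/J(X)$ is the Nichols algebra of $X$ \cite[Section~4.2]{Et}. The norm pairs $H_d(X)$ perfectly with $H_d(X^*)$, and the iterated coproduct embeds $H_d(X)$ in $X^{\otimes d}$.

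Let $\rho=\sum_j\rho_j:M\to\bigoplus_jM\otimes H_j(X)$ be a coaction. Under this embedding $\rho_j$ becomes the $j$-th iterate of $\rho_1$. Hence the coinvariants of $M$ are $\ker\rho_1$, and any subobject stable under $\rho_1$ is a subcomodule. In particular, $Z(X)$ is the algebra of $H(X)$-coinvariants in $SX$.

Now let $(V,B)$ be a symplectic object. The algebra $A(V)$ is generated by $V$ with relations $[v,w]=B(v,w)$. Let $\langle\,,\rangle_k$ be the pairing on $S^kV$ given by the norm and $B$; it descends to a perfect pairing on $H_k(V)$. By \cite[Proposition~2.2]{Et} and its proof, $A(V)$ is $SV$ with the Moyal--Weyl product
\begin{equation}\label{eq:moyal}
a\star b=\sum_{k\ge0}2^{-k}a_{(1)}\langle a_{(2)},b_{(1)}\rangle_k\,b_{(2)} ,
\end{equation}
and $[v,-]$ is the contraction of $\delta$ with $B(v,-)$. The reduced Weyl algebra is $\Ared(V)=A(V)/J(V)$. Its associated graded algebra is $H(V)$ \cite[Theorem~4.3]{Et}.

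\subsection{Comodule algebras}

\begin{lemma}\label{lem:galois}
Let $K$ be a Hopf algebra and $R$ an algebra with a coaction $\rho:R\to R\otimes K$ which is an algebra map. Suppose that the algebra $Z$ of coinvariants is central. Put $G_j=\rho^{-1}(R\otimes K_{\le j})$, and suppose that $\rho_j(G_j)\supset\one\otimes K_j$ for all $j$.

(i) The map $\rho_j$ induces an isomorphism of $Z$-modules $G_j/G_{j-1}\cong Z\otimes K_j$. The $Z$-modules $R$ and $R/Z$ are flat.

(ii) The map $\can:R\otimes_ZR\to R\otimes K$, $a\otimes b\mapsto(a\otimes1)\rho(b)$, is an isomorphism.

(iii) The map $\mathfrak a\mapsto\mathfrak aR$ is a bijection from ideals of $Z$ to two-sided ideals of $R$ which are subcomodules.
\end{lemma}

\begin{proof}
(i) For $i>0$ the map $(\rho_i\otimes\id)\rho_j=(\id\otimes\Delta_{i,j})\rho_{i+j}$ vanishes on $G_j$. So $\rho_j$ maps $G_j$ to $Z\otimes K_j$. This map is $Z$-linear with kernel $G_{j-1}$, and it is onto by assumption. Flatness follows since $G_0=Z$ and $R=\bigcup G_j$.

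(ii) By (i), the $R\otimes_ZG_j$ filter $R\otimes_ZR$ with quotients $R\otimes K_j$. The map $\can$ sends this filtration to the filtration by $R\otimes K_{\le j}$ and induces the identity on the quotients.

(iii) Flatness of $R/Z$ gives $\mathfrak aR\cap Z=\mathfrak a$. Conversely, let $I$ be an ideal and a subcomodule, and let $\mathfrak a=I\cap Z$. Then $\rho_j(I\cap G_j)\subset\mathfrak a\otimes K_j=\rho_j(\mathfrak aG_j)$. By induction $I\cap G_j\subset\mathfrak aR$ for all $j$.
\end{proof}

\begin{corollary}\label{cor:hopf}
Let $K\to\overline K$ be a surjection of Hopf algebras with kernel $I$, and let $K'\subset K$ be the algebra of $\overline K$-coinvariants.

(i) $K'$ is a Hopf subalgebra, and $K$ has a filtration by graded $K'$-submodules with quotients $K'\otimes\overline K_j$.

(ii) $I=K'_+K$ and $I/K_+I\cong K'_+/(K'_+)^2$. So a graded subobject of $K'_+$ which generates the ideal $I$ generates the algebra $K'$.

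(iii) The lowest nonzero component of $I$ is primitive, and all primitive elements of $I$ lie in $K'$.
\end{corollary}

\begin{proof}
Coassociativity gives $\Delta(K')\subset K\otimes K'$, and then cocommutativity gives $\Delta(K')\subset K'\otimes K'$. The coaction maps $K_j\subset G_j$ onto $\one\otimes\overline K_j$ modulo lower terms. So Lemma~\ref{lem:galois} applies and proves (i). It follows that $K/K'_+K$ is filtered with quotients $\overline K_j$. Comparing lengths in each degree, we get $K/K'_+K=\overline K$. By flatness $I=K'_+\otimes_{K'}K$, and applying $-\otimes_K\one$ gives (ii). Part (iii) follows from $\Delta(I)\subset I\otimes K+K\otimes I$ and the definition of $K'$.
\end{proof}

\subsection{The Azumaya property}
Let $A$ be an algebra with a central subalgebra $Z$. We call $A$ \emph{Azumaya over $Z$} if it is a faithfully flat dualizable $Z$-module and the action map $A\otimes_ZA^{\rm op}\to\iEnd_Z(A)$ is an isomorphism. For $Z=\one$ this is the notion of an Azumaya algebra in $\cC$ used in \cite{OZ,Et}.

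\begin{theorem}\label{thm:center}
Let $V$ be a symplectic object of any symmetric tensor category.

(i) The center of $A(V)$ is $Z=Z(V)$, with the product inherited from $SV$. The algebra $A(V)$ is faithfully flat over $Z$, its two-sided ideals correspond bijectively to the ideals of $Z$, and $A(V)/Z_+A(V)=\Ared(V)$.

(ii) $A(V)$ is Azumaya over $Z$ if and only if $H(V)$ has finite length. In positive characteristic this holds if and only if the tensor subcategory generated by $V$ has moderate growth.
\end{theorem}

\begin{proof}
Write $A=A(V)$ and $H=H(V)$.

(i) Since $H$ is commutative, the formula $v\mapsto v\otimes1+1\otimes v$ defines an algebra map $\rho:A\to A\otimes H$, which is a coaction. Its component $\rho_1$ is a derivation, and contracting it with $B(v,-)$ gives $[v,-]$. As $B$ is non-degenerate, $\rho_1=\delta$. So the coinvariants coincide both with the center and with $Z$, and every two-sided ideal is a subcomodule. Iterating, we get
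\begin{equation}\label{eq:ad}
[v_1,[v_2,\dots,[v_j,b]\dots]]=(\id\otimes\langle v_1\cdots v_j,-\rangle_j)\rho_j(b).
\end{equation}
The $j$-th term of the filtration of $A$ by degree lies in $G_j$, and $\rho_j$ maps it onto $\one\otimes H_j$. Thus Lemma~\ref{lem:galois} applies. It gives the statement on ideals, and faithful flatness since $A/Z$ is flat. For $a\in Z$ the terms of \eqref{eq:moyal} with $k>0$ vanish, since $\langle\,,\rangle_k$ factors through $H_k$. So $a\star b=ab$, and $Z_+\star A=J(V)$ by Corollary~\ref{cor:hopf}(ii).

(ii) If $A$ is dualizable over $Z$, then $\one\otimes_ZA=\Ared(V)$ is a dualizable ind-object. So it has finite length, and so does $H$. Conversely, suppose $H$ has finite length, so that the filtration $G_j$ is finite.

We first check that $A$ is dualizable. Let $0\to M'\to M\to Z\otimes X\to0$ be an exact sequence of $Z$-modules with $X\in\cC$. Choose a subobject $Y\subset M$ of finite length with image $X$, and put $Y'=Y\cap M'$. Then $M$ is the pushout of $M'$ and $Z\otimes Y$ over $Z\otimes Y'$. Hence, for any $Z$-module $N$, the map $\iHom_Z(M,N)\to\iHom_Z(M',N)$ is a pullback of the epimorphism $Y^*\otimes N\to Y'^*\otimes N$. So $\iHom_Z(-,N)$ is exact on our sequence. By the five lemma, if $\iHom_Z(M',Z)\otimes_ZN\to\iHom_Z(M',N)$ is an isomorphism for all $N$, then the same holds for $M$. By induction all $G_j$ are dualizable.

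Next define $\theta:A\otimes H\to\iEnd_Z(A)$ by letting $a\otimes h$, for $h\in H_j$, act as
\[
b\mapsto a\,(\id\otimes\langle h,-\rangle_j)\rho_j(b).
\]
Let $E^j\subset\iEnd_Z(A)$ consist of the maps vanishing on $G_{j-1}$. Then $\theta(A\otimes H_j)\subset E^j$, and $E^j/E^{j+1}$ embeds in $\iHom_Z(Z\otimes H_j,A)=A\otimes H_j^*$. The composite $A\otimes H_j\to A\otimes H_j^*$ is the isomorphism given by $\langle\,,\rangle_j$. Therefore $\theta$ is an isomorphism.

Finally, the elements $\hat v=v\otimes1-1\otimes v$ of $A\otimes_ZA^{\rm op}$ commute with each other. Define
\[
\gamma:A\otimes SV\to A\otimes_ZA^{\rm op},\qquad a\otimes v_1\cdots v_j\mapsto(a\otimes1)\hat v_1\cdots\hat v_j .
\]
Since $(a\otimes b)\hat v=av\otimes b-a\otimes vb$, we have $\can(x\hat v)=-(1\otimes v)\can(x)$. So $\can\circ\gamma$ is the projection to $A\otimes H$, up to the sign $(-1)^j$ in degree $j$. By Lemma~\ref{lem:galois}(ii), $\gamma$ induces an isomorphism $A\otimes H\cong A\otimes_ZA^{\rm op}$. By \eqref{eq:ad}, its composite with the action map is $\theta$. Hence the action map is an isomorphism.

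In positive characteristic, moderate growth implies that $H$ has finite length by \cite[Theorem~4.3]{Et}. Conversely, if $H_N=0$ then the symmetrizer kills $V^{\otimes N}$. This implies moderate growth by \cite[Section~4]{CEO}, as shown in the proof of \cite[Lemma~3.5]{Et}.
\end{proof}

\section{Primitive elements of symmetric algebras}\label{sec:prim}

From now on $\operatorname{char}\kk=p>2$.

\subsection{Primitive elements and relations}
For $d\ge2$ let $\Prim_d(X)\subset Z_d(X)$ be the object of primitive elements of $S^dX$. Let $\Rel_d(X)$ be the degree $d$ part of $J(X)/(SX)_+J(X)$, the object of minimal relations of $H(X)$. By Corollary~\ref{cor:hopf}(ii), it is also the object of minimal generators of $Z(X)$ in degree $d$.

\begin{lemma}\label{lem:ppower}
If $d$ is not a power of $p$, then $\Rel_d(X)=0$, and no quotient Hopf algebra of $SX$ has primitive elements of degree $d$. Consequently, for $n\ge1$, the following are equivalent:
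\begin{itemize}
\item[(a)] $Z_d(X)=0$ for $0<d<p^n$;
\item[(b)] $\delta_{p^r}$ is injective for $1\le r<n$;
\item[(c)] $\Prim_{p^r}(X)=0$ for $1\le r<n$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $0<a<d$ with $p\nmid\binom da$. The composite of $\Delta_{a,d-a}$ with multiplication is $\binom da$. It kills primitive elements and sends $J_d(X)$ into $(SX)_+J(X)$, which proves the first claim. Clearly (a)$\Rightarrow$(b)$\Rightarrow$(c). The lowest nonzero component of $Z(X)_+$ is primitive, so (c)$\Rightarrow$(a).
\end{proof}

\subsection{A projection formula}
Fix $q=p^r$ with $r\ge1$. For $0<a<q$ consider the subgroup $W=\fS_a\times\fS_{q-a}$ of $\fS_q$. Write $\res$ and $\tr$ for the inclusion and the transfer between the invariants of $\fS_q$ and those of $W$. On coinvariants the corresponding maps are $\Delta=\Delta_{a,q-a}$ and the multiplication $\mu$. Define
\[
\In_q(Y):=\Gamma^qY\Big/\sum_W\tr\big((Y^{\otimes q})^W\big).
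\]
Note that $\In_q(\one)=\one$, since $p$ divides all the indices $\binom qa$.

The isomorphism $Y^{\otimes q}\otimes X^{\otimes q}\cong(Y\otimes X)^{\otimes q}$ induces products
\[
\Gamma^qY\otimes\Gamma^qX\to\Gamma^q(Y\otimes X),\qquad\Gamma^qY\otimes S^qX\to S^q(Y\otimes X),
\]
and similar products for $W$. For the first product, a transfer times anything is a transfer. The second satisfies
\[
\Delta(yx)=\res(y)\Delta(x),\qquad y\,\mu(x')=\mu(\res(y)x'),\qquad\tr(y')\,x=\mu(y'\Delta(x)).
\]
Let $N_W$ be the norm map of $W$. Norm maps commute with multiplication by invariants. Also $\Delta(J_q(X))\subset\ker N_W$, and the degree $q$ part of $(SX)_+J(X)$ is $\sum_W\mu(\ker N_W)$. It follows that for each of the functors $\Theta=\In_q,\Prim_q,\Rel_q$ we get natural maps
\begin{equation}\label{eq:action}
\phi_{Y,X}:\In_q(Y)\otimes\Theta(X)\to\Theta(Y\otimes X).
\end{equation}
They are associative and unital, and their iterates commute with permutations of the factors $Y$. Moreover, $\Theta$ is additive and $\mathbb F_p$-linear on morphisms. Indeed, $(f+g)^{\otimes q}-f^{\otimes q}-g^{\otimes q}$ is a sum of transfers, so it induces zero on $\Theta$ by the same identities.

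\begin{proposition}\label{prop:projection}
Suppose that the product $\In_q(Y)\otimes\In_q(Y^*)\to\In_q(Y\otimes Y^*)$ is an isomorphism. Then for all $X$ and $0\le a<p$,
\[
\Theta(S^aY\otimes X)\cong S^a(\In_q(Y))\otimes\Theta(X).
\]
\end{proposition}

\begin{proof}
We use the standard duality argument for lax monoidal functors. By assumption $\In_q(\mathrm{coev}_Y)$ lifts to $c:\one\to\In_q(Y)\otimes\In_q(Y^*)$. Let $\phi'$ be the composite
\begin{multline*}
\Theta(Y\otimes X)\xrightarrow{c\otimes\id}\In_q(Y)\otimes\In_q(Y^*)\otimes\Theta(Y\otimes X)\\
\longrightarrow\In_q(Y)\otimes\Theta(Y^*\otimes Y\otimes X)\xrightarrow{\mathrm{ev}_Y}\In_q(Y)\otimes\Theta(X).
\end{multline*}
By naturality and associativity, $\phi_{Y,X}\phi'$ is the result of applying $\Theta$ to
\[
\big((\id\otimes\mathrm{ev}_Y)(\mathrm{coev}_Y\otimes\id)\big)\otimes\id_X=\id .
\]
In the same way $\phi'\phi_{Y,X}=\zeta\otimes\id$, where $\zeta$ is the endomorphism $\phi_{Y,\one}\phi'$ of $\In_q(Y)$ obtained for $\Theta=\In_q$ and $X=\one$. We have just seen that $\zeta=\id$. So $\phi_{Y,X}$ is an isomorphism.

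Iterating, we get an $\fS_a$-equivariant isomorphism $\In_q(Y)^{\otimes a}\otimes\Theta(X)\cong\Theta(Y^{\otimes a}\otimes X)$. Now apply the symmetrizing idempotent of $\mathbb F_p\fS_a$.
\end{proof}

\section{Weyl algebras in higher Verlinde categories}\label{sec:ver}

\subsection{Results on \texorpdfstring{$\Ver_{p^n}$}{Ver} that we use}
Let $E$ be the natural $SL_2$-module and $U_k$ its image in $\Ver_{p^k}$. It is a symplectic object which generates $\Ver_{p^k}$.

\smallskip\noindent
{\bf (V1)} \cite[Section~4]{BEO}. There are inclusions $\Ver_p\subset\Ver_{p^2}\subset\cdots$ of finite tensor categories, and $\Ver_{p^n}=\Ver_{p^n}^+\boxtimes\sVec$. We write $\psi$ for the odd line. A tensor subcategory of $\Ver_{p^n}$ either lies in $\Ver_p$ or is $\Ver_{p^k}$ or $\Ver_{p^k}^+$ for some $k\le n$. We have $S^{p-1}U_1=0$ and $\Ext^1(\one,\one)=0$. The simple objects of $\Ver_{p^n}$ are
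\begin{equation}\label{eq:simple}
L=\bigotimes_{k=1}^nS^{a_k}U_k,\qquad0\le a_1\le p-2,\quad0\le a_2,\dots,a_n\le p-1 .
\end{equation}
The simple object $\Sigma_n:=\bigotimes_{k=2}^nS^{p-1}U_k$ is self-dual and projective.

\smallskip\noindent
{\bf (V2)} \cite[Theorem~1]{Ne}, \cite[Lemma~3.3]{BEO}. There is a symmetric monoidal functor to $\Ver_{p^k}$ from a monoidal subcategory of $\operatorname{Rep}SL_2$ containing all modules with weights at most $p^k-2$. It is exact on these modules, and it sends the Frobenius twist $E^{(r)}$ to $U_{k-r}$ for $0\le r<k$.

\smallskip\noindent
{\bf (V3)} \cite[Theorem~3.7, Proposition~4.1]{CFNO}. Let $L\ne\one$ be as in \eqref{eq:simple}, and let $l$ be the least index with $a_l\ne0$. The top degree of $SL$ is
\begin{equation}\label{eq:top}
(p^l-1-a_l)\prod_{k>l}(a_k+1)\le p^n-2 .
\end{equation}
If $x:\one\to X$ is a non-split monomorphism in $\Ver_{p^n}$, then $x$ is nilpotent in $SX$. (The last statement rests on \cite{CEO2}.)

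\smallskip\noindent
{\bf (V4)} \cite[Corollary~3.2.3]{Co}. Let $P=\Sigma_n\otimes\Sigma_n$ and let $\epsilon:P\to\one$ be the evaluation. The induced epimorphism $S^{p^{n-1}}P\to\one$ has a section $\det:\one\to S^{p^{n-1}}P$. (For $n=1$ this is trivial.)

\subsection{Simple objects}

\begin{lemma}\label{lem:twist}
Let $1\le r<k\le n$, $0\le a<p$, and let $\Theta$ be $\Prim_{p^r}$ or $\Rel_{p^r}$. For all $X\in\Ver_{p^n}$,
\[
\Theta(S^aU_k\otimes X)\cong S^aU_{k-r}\otimes\Theta(X).
\]
In particular, $\Prim_{p^r}(\Sigma_n\otimes X)=0$ for $1\le r<n$.
\end{lemma}

\begin{proof}
Put $q=p^r$. For an $SL_2$-module $M$ with basis $e_i$, the classes of the $e_i^{\otimes q}$ form a basis of $\In_q(M)$. So $\In_q(M)=M^{(r)}$, and $\In_q(E)\otimes\In_q(E)\to\In_q(E\otimes E)$ is an isomorphism. These objects and this map are built from the permutation actions on $E^{\otimes q}$ and $E^{\otimes2q}$ by taking kernels and cokernels. All weights involved are at most $2q\le2p^{k-1}\le p^k-2$. By (V2), $U_k\cong U_k^*$ satisfies the hypothesis of Proposition~\ref{prop:projection}, and $\In_q(U_k)\cong U_{k-r}$. For the last claim take $k=r+1$ and $a=p-1$.
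\end{proof}

For $L$ as in \eqref{eq:simple} and $r\ge1$, define
\[
L^{(r)}:=\bigotimes_{k>r}S^{a_k}U_{k-r}\quad\text{if $a_k=0$ for all $k\le r$},
\]
and $L^{(r)}:=0$ otherwise. Then $L^{(r)}$ is simple or zero, and $(L^{(1)})^{(r)}=L^{(r+1)}$. We extend this notation additively to semisimple objects.

\begin{theorem}\label{thm:simple}
For every simple $L\in\Ver_{p^n}$ there is an isomorphism of Hopf algebras $Z(L)\cong S(L^{(1)})$, with $L^{(1)}$ placed in degree $p$. The top degree of $H(L)$ is $(p-1-a_1)\prod_{k\ge2}(a_k+1)$.
\end{theorem}

\begin{proof}
Let $r\ge1$ and let $\Theta$ be $\Prim_{p^r}$ or $\Rel_{p^r}$. By Lemma~\ref{lem:twist},
\[
\Theta(L)\cong\bigotimes_{k>r}S^{a_k}U_{k-r}\otimes\Theta(L'),\qquad L':=\bigotimes_{k\le r}S^{a_k}U_k .
\]
The object $L'$ is simple and lies in $\Ver_{p^r}$. If $L'\ne\one$, then $S^{p^r}L'=0$ by (V3), so $\Theta(L')=0$. Also $\Prim_{p^r}(\one)=\one$, and $\Rel_{p^r}(\one)=0$ for $r\ge2$, since $H(\one)=\kk[x]/(x^p)$. Therefore
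\begin{equation}\label{eq:primsimple}
\Prim_{p^r}(L)\cong L^{(r)}\quad(r\ge1),\qquad\Rel_{p^r}(L)=0\quad(r\ge2).
\end{equation}
By Lemma~\ref{lem:ppower}, $Z(L)$ is generated by $Z_p(L)=\Prim_p(L)\cong L^{(1)}$. So we have a surjection of Hopf algebras $S(L^{(1)})\to Z(L)$.

Suppose its kernel is nonzero, and let $I_d\subset S^d(L^{(1)})$ be its lowest nonzero component. Then $d\ge2$, the object $I_d$ is primitive, and $\Prim_{pd}(L)\cong\Prim_d(L^{(1)})/I_d$. But $\Prim_{pd}(L)\cong\Prim_d(L^{(1)})$ by \eqref{eq:primsimple}. Comparing lengths gives a contradiction.

For $L\ne\one$, Corollary~\ref{cor:hopf}(i) shows that the top degree of $H(L)$ is that of $SL$ minus $p$ times that of $S(L^{(1)})$. The stated value now follows from \eqref{eq:top}. For $L=\one$ it is clear.
\end{proof}

Since $Z(X\oplus Y)=Z(X)\otimes Z(Y)$, Theorems~\ref{thm:center} and~\ref{thm:simple} give the following.

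\begin{corollary}
If $V\in\Ver_{p^n}$ is a semisimple symplectic object, then the center of $A(V)$ is $S(V^{(1)})$. The algebra $A(V)$ is Azumaya in $\Ver_{p^n}$ if and only if every simple summand \eqref{eq:simple} of $V$ has $a_1\ne0$ or $a_2=p-1$.
\end{corollary}

\subsection{Degrees at least \texorpdfstring{$p^n$}{p\^{}n}}
In this subsection $\cC=\Ver_{p^n}$ and $q=p^n$. With $P$ as in (V4), put
\[
f:={\det}^p:\one\to S^qP .
\]
Since $\delta$ is a derivation, $f$ lands in $Z_q(P)\subset J_q(P)$. By Lemmas~\ref{lem:twist} and~\ref{lem:ppower}, $Z_d(P)=0$ for $0<d<q$, so $f$ is primitive. For $\varphi:P\to X$ let $f_\varphi:\one\to S^qX$ be the image of $f$. If $\varphi=x\epsilon$ with $x:\one\to X$, then $f_\varphi=x^q$.

\begin{lemma}\label{lem:lengthtwo}
Let $0\to\one\xrightarrow{x}W\to L\to0$ be a non-split exact sequence with $L$ simple. Then $x^q=0$ in $SW$.
\end{lemma}

\begin{proof}
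By (V1), $L\ne\one$. By (V3), the subalgebra $K'\subset SW$ generated by $x$ is $\kk[x]/(x^t)$ for some $t$. It is a Hopf algebra, so $t$ is a power of $p$. Suppose $t>q$; then $t\ge3q$.

By Corollary~\ref{cor:hopf}(ii), $K'$ is the algebra of coinvariants for $SW\to SL$. So $SW$ is filtered with quotients $K'\otimes S^jL$, where $j\le q-2$ by (V3). Hence multiplication by $x$ gives isomorphisms of nonzero objects $S^qW\cong S^{q+1}W\cong S^{q+2}W$. Let $w\in W$ act on $S^qW$ by $a\mapsto x^{-1}(wa)$. These operators commute, since the composite of two of them is $a\mapsto x^{-2}(ww'a)$. Thus $S^qW$ is a nonzero $SW$-module on which $x$ acts by $1$. This contradicts $x^t=0$.
\end{proof}

\begin{lemma}\label{lem:noprim}
Let $K$ be a Hopf algebra generated by $X=K_1$. Suppose that either

(a) $\Hom(X,\one)=0$, or

(b) $f_\varphi$ maps to zero in $K$ for every $\varphi:P\to X$.

\noindent Then $K$ has no nonzero primitive elements of degree $\ge q$.
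\end{lemma}

\begin{proof}
Take a counterexample with $X$ of minimal length. Let $Y\ne0$ be the object of primitive elements in some degree $d\ge q$. By Lemma~\ref{lem:ppower}, $d$ is a power of $p$.

Let $L\subset X$ be any simple subobject. Each hypothesis passes to $K/LK$; for (b) this uses that $P$ is projective. By minimality, $Y\subset LK$. By Corollary~\ref{cor:hopf}(ii),(iii), $Y$ lies in the image of $S^dL$. Hence $L\cong\one$ by (V3). We conclude that the socle of $X$ is a multiple of $\one$, and that
\begin{equation}\label{eq:xd}
Y=\kk x^d\ne0\quad\text{for every nonzero }x:\one\to X .
\end{equation}

In case (b) this is absurd, because $x^q=f_{x\epsilon}$ vanishes in $K$. Consider case (a). If $x,x'$ were linearly independent, then \eqref{eq:xd} would give $x'^d=\lambda^dx^d$ for some $\lambda\in\kk$. Then $(x'-\lambda x)^d=0$, contrary to \eqref{eq:xd}. So the socle of $X$ is $\one$. As $X\ne\one$, there is a subobject $W\subset X$ of length two, and it is a non-split extension. By Lemma~\ref{lem:lengthtwo}, $x^q=0$ in $K$, again contrary to \eqref{eq:xd}.
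\end{proof}

\begin{theorem}\label{thm:high}
Let $X\in\Ver_{p^n}$, and put $h=\dim\Hom(X,\one)$.

(i) $\Prim_{p^r}(X)\cong\one^{\oplus h}$ for all $r\ge n$.

(ii) The algebra $Z(X)$ is generated in degrees $p,p^2,\dots,p^n$.

(iii) If $X$ is projective, then $Z(X)$ is a polynomial algebra on $h$ copies of $\one$ in degree $p^n$.
\end{theorem}

\begin{proof}
(i) Let $X\to X_0=\bigoplus_{i=1}^h\kk y_i$ be the largest quotient which is a multiple of $\one$, and let $X'$ be the kernel. We show that the map $\Prim_{p^r}(X)\to\Prim_{p^r}(X_0)=\bigoplus_i\kk y_i^{p^r}$ is an isomorphism.

Lift $y_i\epsilon:P\to X_0$ to $\varphi_i:P\to X$. Then $f_{\varphi_i}^{p^{r-n}}$ is primitive and maps to $y_i^{p^r}$, so the map is onto. By Corollary~\ref{cor:hopf}(ii),(iii), its kernel lies in the Hopf subalgebra of $SX$ generated by $X'$. Since $\Ext^1(\one,\one)=0$, we have $\Hom(X',\one)=0$. So the kernel vanishes by Lemma~\ref{lem:noprim}(a).

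(ii) Let $K$ be the quotient of $SX$ by the Hopf ideal generated by the $J_d(X)$ with $d\le q$. It satisfies Lemma~\ref{lem:noprim}(b). The kernel of $K\to H(X)$ vanishes in degrees $\le q$, and its lowest nonzero component would be primitive. So this kernel is zero, that is, $\Rel_d(X)=0$ for $d>q$. Now apply Lemma~\ref{lem:ppower}.

(iii) The epimorphism $P\otimes X\to X$ splits. By Lemmas~\ref{lem:twist} and~\ref{lem:ppower}, $Z_d(X)=0$ for $0<d<q$. By (i) and (ii), $Z(X)$ is generated by the $f_{\varphi_i}$. They are algebraically independent because their images $y_i^q$ are.
\end{proof}

\subsection{The Azumaya criterion}

\begin{theorem}\label{thm:criterion}
Let $F:\cC\to\Ver_{p^n}$ be a tensor functor and $V\in\cC$ a symplectic object. The center of $A(V)$ is generated in degrees $p,\dots,p^n$, and the following are equivalent:
\begin{itemize}
\item[(a)] $A(V)$ is an Azumaya algebra in $\cC$;
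\item[(b)] $A(V)$ is simple;
\item[(c)] $SV$ has finite length, and $\delta_{p^r}$ is injective for $1\le r<n$;
\item[(d)] $\Hom(F(V),\one)=0$, and $\delta_{p^r}$ is injective for $1\le r<n$.
\end{itemize}
\end{theorem}

\begin{proof}
The functor $F$ is exact and faithful, and commutes with $Z$, $\Prim_d$ and $\Rel_d$. So the first claim follows from Theorem~\ref{thm:high}(ii). The category $\cC$ has moderate growth, so $H(V)$ has finite length. By Theorem~\ref{thm:center}, each of (a) and (b) is equivalent to $Z(V)=\one$.

If $Z(V)=\one$, then all $\delta_d$ with $d>0$ are injective and $SV=H(V)$, which gives (c). A nonzero map $F(V)\to\one$ would make $\kk[y]$ a quotient of $F(SV)$, so (c) implies (d). Under (d), $\Prim_{p^r}(V)$ vanishes for $r<n$ by assumption and for $r\ge n$ by Theorem~\ref{thm:high}(i). Then $Z(V)=\one$ by Lemma~\ref{lem:ppower}.
\end{proof}

\begin{proposition}\label{prop:sharp}
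For each of the $n$ conditions in Theorem~\ref{thm:criterion}(c), there is a symplectic object of $\Ver_{p^n}$ which violates that condition and satisfies all the others.
\end{proposition}

\begin{proof}
The hyperbolic object $P\oplus P^*$ maps onto $\one$, so its symmetric algebra is infinite. By Theorem~\ref{thm:high}(iii), $\delta_d$ is injective on it for $0<d<p^n$.

For $1\le r<n$ consider
\[
V=U_{r+1}\otimes\Sigma_r\otimes\Sigma_r\in\Ver_{p^{r+1}} .
\]
It is symplectic, since $\Sigma_r\otimes\Sigma_r$ is orthogonal. Lemma~\ref{lem:twist} gives $\Prim_{p^s}(V)=0$ for $1\le s<r$. The same lemma and Theorem~\ref{thm:high}(i) for $\Ver_{p^r}$ give
\[
\Prim_{p^r}(V)\cong U_1\otimes\Prim_{p^r}(\Sigma_r\otimes\Sigma_r)\cong U_1\ne0 .
\]
The simple object $U_{r+1}$ does not lie in $\Ver_{p^r}$, so $\Hom(V,\one)=0$. Hence $\Prim_{p^s}(V)=0$ for $s>r$, by Theorem~\ref{thm:high}(i) for $\Ver_{p^{r+1}}$.

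Thus the primitive elements of $Z(V)$ form one copy of $U_1$ in degree $p^r$. So the graded dual of $Z(V)$ is a quotient of $SU_1$, and $Z_d(V)=0$ for $d\ge(p-1)p^r$. Therefore $\delta_{p^s}$ is injective for all $s\ne r$, but not for $s=r$. Finally, $SV$ has finite length because $Z(V)$ and $H(V)$ do.
\end{proof}

\begin{corollary}\label{cor:projective}
Let $V$ be a projective symplectic object of a finite symmetric tensor category $\cC$ of characteristic $p>2$. Then $A(V)$ is Azumaya in $\cC$ if and only if $SV$ has finite length.
\end{corollary}

\begin{proof}
By \cite{CF2} there is a tensor functor $F:\cC\to\Ver_{p^n}$ for some $n$; take the least one. If $n\ge2$, then by (V1) the image of $F$ generates $\Ver_{p^n}$ or its direct summand $\Ver_{p^n}^+$. Surjective tensor functors of finite categories preserve projectives \cite[Theorem~6.1.16]{EGNO}. So $F(V)$ is projective in $\Ver_{p^n}$, and this is also true if $n=1$. By Theorem~\ref{thm:high}(iii), the injectivity conditions in Theorem~\ref{thm:criterion}(c) hold.
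\end{proof}

\section{The Brauer class of the reduced Weyl algebra}\label{sec:brauer}

In this section $\cC=\Ver_{p^n}$. Let $Q(\one)=\one\oplus\psi$ be the Weyl algebra of the odd line, and let $Q(S)=\iEnd(S)\otimes Q(\one)$ be the queer algebra of $S\in\cC$. We write $\Br_2(\cC)$ for the $2$-torsion of the Brauer group.

\subsection{The fundamental group}
Call a commutative algebra $R\in\cC$ \emph{local} if it has a nilpotent ideal $\fm$ with $R/\fm=\one$. The next lemma is a standard consequence of (V3); compare \cite{CEO2}.

\begin{lemma}\label{lem:local}
Every commutative algebra $R\in\cC$ is a product of local algebras.
\end{lemma}

\begin{proof}
Let $\overline R$ be the quotient of $R$ by its largest nilpotent ideal. By (V3), the socle of $\overline R$ is a multiple of $\one$. The algebra $\Hom(\one,\overline R)$ is reduced, so $\overline R$ is a product of algebras with socle $\one$. The unit of such an algebra is not nilpotent, so it is a split monomorphism by (V3). Hence each factor is $\one$. Now apply the Chinese remainder theorem to high powers of the kernels of the projections $R\to\one$.
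\end{proof}

We recall some facts from \cite[Section~8]{De}. The fundamental group $\pi$ of $\cC$ is a finite group scheme in $\cC$. It acts canonically on each object $X$, say by $\alpha_X$, compatibly with all morphisms and tensor products. Objects with trivial canonical action are multiples of $\one$. The category of all representations of $\pi$ in $\cC$ is $\cC\boxtimes\cC$. So every representation embeds in some $Y\otimes X$, where $\pi$ acts trivially on $Y$ and by $\alpha_X$ on $X$.

We have $\pi=G\times\mathbb Z/2$, where $G$ is the fundamental group of $\Ver_{p^n}^+$. Objects on which $G$ acts trivially lie in $\sVec$. An element of $\pi(\kk)$ is a tensor automorphism of the identity functor, so it is determined by its value $\pm1$ on $U_n$. Hence $G(\kk)=1$, and $\mathcal O(G)$ is local by Lemma~\ref{lem:local}.

We also recall that for an Azumaya algebra $A$, taking the centralizer of $A$ is an equivalence from $A$-bimodules to $\cC$, with inverse $-\otimes A$ \cite{OZ}.

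\begin{lemma}\label{lem:inner}
Let $A\in\cC$ be Azumaya with $[A]\in\Br_2(\cC)$. There is a homomorphism $g\mapsto u_g$ from $G$ to the unit group of $A$ such that $\alpha_A(g)$ is conjugation by $u_g$.
\end{lemma}

\begin{proof}
Fix an isomorphism $A\otimes A\cong\iEnd(T)$. Let $(R,\fm)$ be local and $g\in G(R)$; then $g\equiv1$ modulo $\fm$. We claim that there is a unique $u\in\Hom(\one,R\otimes A)$ such that
\begin{equation}\label{eq:lift}
u\equiv1\pmod\fm,\qquad\alpha_A(g)=\operatorname{Ad}(u),\qquad u\otimes u=\alpha_T(g).
\end{equation}

Regard $R\otimes A$ as an $A$-bimodule with the left action twisted by $\alpha_A(g)$. Its centralizer $\cL$ is an $R$-module with $\cL\otimes A\cong R\otimes A$ and $\cL/\fm\cL=\one$. For $A\otimes A$ the same construction gives $\cL\otimes_R\cL$. But $g$ acts on $A\otimes A$ by conjugation with $\alpha_T(g)$, so this module is freely generated by $\alpha_T(g)$. We obtain an isomorphism $b:\cL\otimes_R\cL\cong R$.

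The symmetry of $\cL\otimes_R\cL$ is an element of the local ring $\Hom(\one,R)$ which squares to $1$ and is congruent to $1$. So it equals $1$, and $b$ makes $R'=R\oplus\cL$ a commutative algebra. We have $R'/\fm R'=\kk\times\kk$. By Lemma~\ref{lem:local}, $R'$ has two primitive idempotents. They are interchanged by the automorphism which is $-1$ on $\cL$. So they are $(1\pm u)/2$ with $u\in\Hom(\one,\cL)$ and $b(u,u)=1$. For the right choice of sign, $u$ satisfies \eqref{eq:lift}. Any other solution is $\lambda u$ with $\lambda\in\Hom(\one,R)$, $\lambda^2=1$ and $\lambda\equiv1$, so $\lambda=1$. This proves the claim.

Taking $R=\mathcal O(G)$ defines $u_g$ for all points $g$. Uniqueness for $R=\mathcal O(G\times G)$ gives $u_{gh}=u_gu_h$.
\end{proof}

\subsection{Matrix and queer algebras}

\begin{theorem}\label{thm:split}
(i) $\Br_2(\Ver_{p^n})\cong\mathbb Z/2$, generated by the class of $Q(\one)$.

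(ii) Let $V\in\Ver_{p^n}$ be symplectic, and let $m$ be the top degree of $H(V)$. There is an object $S\in\Ver_{p^n}$ such that $\Ared(V)\cong\iEnd(S)$ if $m$ is even, and $\Ared(V)\cong Q(S)$ if $m$ is odd.
\end{theorem}

\begin{proof}
(i) Let $A$ and $u$ be as in Lemma~\ref{lem:inner}. Let $A_u$ be $A$ with the action $a\mapsto au_g^{-1}$ of $G$. For $X\in\cC$, the group $G$ acts on $A_u\otimes X$ by automorphisms of left $A$-modules:
\[
\beta(g)(a\otimes x)=au_g^{-1}\otimes\alpha_X(g)x .
\]
Choose an equivariant embedding $A_u^*\to Y\otimes X$ with trivial action on $Y$. It gives a nonzero equivariant map $Y^*\to A_u\otimes X$. So the $A$-module $M$ of $\beta$-invariants in $A_u\otimes X$ is nonzero.

The canonical action on $A\otimes X$ is $u_g\beta(g)$, so $\alpha_M(g)$ is multiplication by $u_g$. Let $A'$ be the centralizer of $A$ in $\iEnd(M)$. The canonical action of $g$ on $A'$ is conjugation by $\alpha_M(g)=u_g$, which is trivial. Thus $A'\in\sVec$. Since $A\otimes A'\cong\iEnd(M)$, the superalgebra $A'$ is simple. So it is a matrix or a queer superalgebra, and $[A]=[A']^{-1}$ is trivial or equals $[Q(\one)]$.

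These two classes have order dividing two. They are distinguished by the Morita invariant $A/[A,A]$, which is $\one$ for the first and $\psi$ for the second.

(ii) The algebra $A=\Ared(V)$ is Azumaya, and its class lies in $\Br_2(\cC)$ \cite[Theorem~4.3, Corollary~4.4]{Et}. By (i), $A$ is the internal endomorphism algebra of a module over $\one$ or over $Q(\one)$. Every $Q(\one)$-module is freely generated by its component in $\Ver_{p^n}^+$. Hence $A\cong\iEnd(S)$ or $A\cong Q(S)$ for some $S$.

Since $V$ generates $A$, we have $[A,A]=[V,A]$, and this lies in filtration degree $<m$. So $H_m(V)$ is a nonzero quotient of $A/[A,A]$. It is therefore $\one$ in the matrix case and $\psi$ in the queer case. On the other hand, the self-braiding of $H_m(V)$ is $(-1)^m$ by \cite[Proposition~5.1]{CFNO}; see the end of \cite[Section~4.2]{Et}.
\end{proof}

In particular, the classes of Weyl algebras exhaust $\Br_2(\Ver_{p^n})$. In the terminology of \cite{Et}, the symplectic Witt group of $\Ver_{p^n}$, formed with reduced Weyl algebras, is $\mathbb Z/2$.

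\begin{example}
A simple object $L$ as in \eqref{eq:simple} is symplectic exactly when $\sum a_k$ is odd. By Theorems~\ref{thm:simple} and~\ref{thm:split}, $\Ared(L)$ is a queer algebra if $a_1$ is odd and all the other $a_k$ are even. Otherwise it is a matrix algebra. This agrees with \cite[Proposition~3.8]{Et} for $n=1$ and with \cite[Proposition~4.5]{Et} for $L=U_n$. For $L=U_3\otimes S^{p-1}U_2$ we have $L^{(1)}=0$, so $A(L)$ itself is a matrix algebra, although $L$ generates a category which is not Frobenius exact.
\end{example}

\end{document}
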